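\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}

\title{Superintegrability of arbitrary order in two-dimensional curved spaces:\\ the nondegenerate potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A superintegrable potential in two dimensions is called nondegenerate if it depends linearly on three parameters besides an additive constant. Such potentials have been classified when the integrals of the motion are quadratic in the momenta. In this article they are classified for integrals of arbitrary order, on an arbitrary real analytic Riemannian surface, with no assumption of separability or symmetry. Apart from the second order systems there are only the caged anisotropic oscillators, the systems of Tremblay--Turbiner--Winternitz type, and their St\"ackel transforms. Hence every nondegenerate superintegrable system is separable and is St\"ackel equivalent to a system on a space of constant curvature. No superintegrable potential depends linearly on four parameters.
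\end{abstract}

\section{Introduction}

The motion of a particle in a two-dimensional Riemannian space with metric $ds^2=g_{ij}dq^idq^j$ is governed by a Hamiltonian
\begin{equation}
H=g^{ij}p_ip_j+V(q).
\end{equation}
A function $F(q,p)$ is an integral of the motion if $\{F,H\}=0$. If $F$ is polynomial in the momenta, its degree is called its order. The system is superintegrable if it has two polynomial integrals which, together with $H$, are functionally independent. The Kepler problem and the harmonic oscillator are the classical examples.

For integrals of second order the subject is well understood. Koenigs \cite{Koenigs} found the metrics. Kalnins, Kress and Winternitz \cite{KKW} found the potentials on the first of his spaces of revolution, two of which contain three parameters. They noticed that the equation $H=E$, multiplied by a suitable function, becomes a superintegrable equation in flat space, and they made this the basis of a programme for all curved spaces. The programme was carried out in \cite{KKMW,KKM}. In particular, Kalnins, Kress and Miller proved that every second order system with a three-parameter potential is related in this way to a system on a complex space of constant curvature.

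Higher order integrals give infinitely many further three-parameter potentials. These are the caged anisotropic oscillators \cite{EV}, the systems of Tremblay, Turbiner and Winternitz (TTW) \cite{TTW,KMP}, and their Coulomb and curved versions \cite{PW1,MPY}. Systematic searches in higher order have assumed constant curvature and separation in given coordinates \cite{MPW,EWY,ELW,BMM}, or else a Killing vector and no potential \cite{MS}. Separability is a real restriction, since the two-parameter potential $(a_1y+a_2)x^{-2/3}$ is superintegrable and not separable \cite{PW2}.

One may therefore ask whether there are other three-parameter potentials, perhaps non-separable, or living on spaces unrelated to those of constant curvature. The purpose of this article is to show that there are none. Take isothermal coordinates, $ds^2=\lambda(dx^2+dy^2)$, and let $V=a_1V_1+\dots+a_mV_m$. The equation $H=E$ reads
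\begin{equation}\label{U}
p_x^2+p_y^2=u,\qquad u=\lambda(E-V)\in U=\spn{\lambda,\lambda V_1,\dots,\lambda V_m},
\end{equation}
where angle brackets denote the linear span. Systems with the same space $U$ are called St\"ackel equivalent. They differ only in which member of $U$ serves as the metric, and their integrals correspond by coupling constant metamorphosis \cite{HGDR}.

\begin{theorem}
Let $1,V_1,\dots,V_m$ be linearly independent real analytic functions on a connected real analytic Riemannian surface. Suppose that $H=g^{ij}p_ip_j+\sum a_iV_i$ is superintegrable, with integrals of any order, for all $(a_1,\dots,a_m)$ in a non-empty open set. Then $m\le3$. If $m=3$, then near a generic point, in suitable isothermal coordinates, one of the following holds. Here $\kappa$ is a positive rational number.
\begin{enumerate}
\item[(A)] The system is superintegrable with integrals of second order.
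\item[(B)] $U=\spn{1,\ x^2+\kappa^2y^2,\ x^i,\ y^j}$ with $i,j\in\{1,-2\}$.
\item[(C)] $U=\spn{f_1(x),\ f_2(x),\ \dfrac1{\sin^2\kappa y},\ \dfrac{\cos\kappa y}{\sin^2\kappa y}}$, where $(f_1,f_2)$ is one of
\[
(e^x,\ e^{2x}),\qquad\Bigl(\frac1{\sinh^2x},\ \frac{\cosh x}{\sinh^2x}\Bigr),\qquad\Bigl(\frac1{\cosh^2x},\ \frac{\sinh x}{\cosh^2x}\Bigr).
\]
\end{enumerate}
Conversely, the spaces (B) and (C), with any positive member taken as $\lambda$, give systems that are superintegrable for generic values of the parameters.
\end{theorem}

The systems (A) are listed in \cite{KKM}. The member $1$ of (B) is flat, and the member $1/\sin^2\kappa y$ of (C) has constant curvature. Thus the observation of \cite{KKW} holds for nondegenerate potentials in every order.

Since the order is unbounded, the determining equations for the integrals are of little use. Instead we prove that $U$ consists of algebraic functions and study their complex singularities. The first step starts from Matveev's observation \cite{Mat} that functional relations between polynomial integrals are algebraic. Our perturbation tests are in the spirit of the variational methods of Ziglin and of Morales and Ramis \cite{Mor}. Lemma~\ref{newton} combines the volume formula for periodic flows \cite{Wei} with the monodromy argument behind Newton's theorem on the areas of ovals \cite{AV}.

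In Section~\ref{sec:alg} we prove algebraicity, and in Section~\ref{sec:tests} we derive necessary conditions from it. Section~\ref{sec:eq} treats the equilibria and disposes of case (A). The singular curves are determined in Section~\ref{sec:sing}. In Section~\ref{sec:list} we arrive at (B) and (C).

\section{On geodesics with polynomial integrals}\label{sec:alg}

We complexify $U$ and treat $z=x+iy$ and $w=x-iy$ as independent variables. A member $u$ stands for the metric $u\,dz\,dw$ and transforms accordingly under changes of $z$ and of $w$. Curves on which $z$ or $w$ is constant are called null. After a rescaling of the momenta, the motion (\ref{U}) is
\begin{equation}\label{flow}
p_zp_w=u,\qquad\dot z=p_w,\quad\dot w=p_z,\quad\dot p_z=u_z,\quad\dot p_w=u_w,
\end{equation}
where the dot denotes $d/d\tau$. The trajectories of $u$ are the geodesics of $u\,dz\,dw$.

Let $I_N(u)$ be the space of local integrals of (\ref{flow}) of order at most $N$, regarded as functions on the hypersurface $p_zp_w=u$. For $u\neq0$ we have two facts.
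\begin{enumerate}
\item $\dim I_N(u)\le(N+1)^2$, and this dimension cannot drop in a locally uniform limit. Indeed $I_N(u)$ is the sum of the spaces of Killing tensors of ranks $N$ and $N-1$. These are the parallel sections of connections built from finitely many derivatives of the metric \cite{KM}.
\item If no two integrals are functionally independent, then $\dim I_N(u)\le2N+1$. In that case an integral is determined by its restriction to the conic $p_zp_w=u$ over one generic point.
\end{enumerate}

Under the hypothesis of the theorem the integrals may be taken polynomial in the parameters. Let $T$ be the kinetic energy. The homogeneous parts of an integral of order $N$ satisfy $\{T,F_{k-2}\}=-\sum a_i\{V_i,F_k\}$. By descending induction they lie in finite-dimensional spaces that do not depend on the $a_i$. So $\{F,H\}=0$ is a finite linear system whose coefficients are affine in the $a_i$. At a sufficiently general parameter value, all its solutions are values of polynomial solutions.

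\begin{proposition}\label{alg}
Let $m\ge1$. In a suitable isothermal coordinate, the members of $U$ and the coefficients of these integrals are algebraic functions of $z$ and $w$.
\end{proposition}

\begin{proof}
Let $K$ be the field of meromorphic functions near a point. Let $a$ denote linear coordinates on $U$, and let $u$ now be the general member. Put $\mathcal O=K[p_z,p_w,a]/(p_zp_w-u)$. This is a polynomial ring over $K$, which we grade by giving the momenta weight $1$ and $a$ weight $2$. Let $R\subset\mathcal O$ be the graded ring of integrals and $\mathcal F$ its field of fractions. By fact 1, $\mathcal F$ has transcendence degree $2$ over $\C(a)$. In the coordinates $(z,w,p_z,a)$ put $\xi=p_z\,\partial/\partial p_z$. The Poisson bracket of two integrals is $\{A,B\}=A_zB_{p_z}-B_zA_{p_z}$.

We claim that for each prime $\pi\ne p_z$ of $\mathcal O$ one of the following holds.
\begin{enumerate}
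\item[(i)] There are $A,B\in R$ such that $\pi$ does not divide $\{A,B\}$.
\item[(ii)] There are $s,t\in\mathcal F$ with $\ord_\pi s=e>0$, $\ord_\pi t=0$ and $\ord_\pi\{s,t\}=\ord_\pi\xi s=e-1$.
\end{enumerate}
If $\pi$ divides no non-zero integral, (i) is clear. Next let $\pi\in\C[a]$. The integrals of order at most $N$ form a saturated submodule of a free $\C[a]$-module, whose rank grows like $N^2$. This rank is preserved at a generic point of $\pi=0$, so fact 2 gives (i).

In the remaining case the hypersurface $\pi=0$ is invariant under the flow. It is therefore not $p_w=0$ and is not given by a condition on $(z,w,a)$ alone, so $\pi$ does not divide $\xi\pi$. A divisorial valuation of a function field restricts to a divisorial or trivial valuation on any subfield \cite{ZS}. Hence there are $s$ of positive order and $t$ of order zero whose restriction to $\pi=0$ is transcendental over $\C(a)$. This restriction is constant along the flow but not constant for fixed $a$, which gives (ii).

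Let $\delta$ be any $\C$-derivation of $K$. Extend it so that it kills $a$ and $p_z$. The extension that kills $a$ and $p_w$ is $\delta'=\delta+(\delta u/u)\xi$. Consider
\begin{equation}
\eta(\delta)=\frac{\delta A\,\xi B-\delta B\,\xi A}{\{A,B\}}.
\end{equation}
This is the same for $\delta$ and $\delta'$. It does not depend on the choice of independent $A,B\in\mathcal F$, because $\mathcal F$ is algebraic over $\C(a,A,B)$. By the claim, and its analogue with $z$ and $w$ exchanged, $\eta(\delta)$ has no poles. Its weight is $1$, so it lies in $Kp_z+Kp_w$. Moreover $\eta(\partial_z)=p_z$ and $\eta(\partial_w)=-p_w$. Thus the kernel $\mathcal D$ of $\eta$ is a complement to $K\partial_z+K\partial_w$ in the space of all derivations.

For $\delta\in\mathcal D$ we have $\delta=c\,\xi$ and $\delta'=c'\xi$ on $\mathcal F$. Here $c,c'$ have weight $0$ and $c'-c=\delta u/(p_zp_w)$. By the claim, $c$ has poles only on $p_z=0$ and $c'$ only on $p_w=0$. Hence $c\in K+Kp_w/p_z$ and $c'\in K+Kp_z/p_w$. Since $\delta u$ is linear in $a$, it follows that $c,c'\in K$. So if an integral is expanded as $\sum f_np_z^n$ at $p_z=\infty$, then
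\begin{equation}\label{scale}
\delta f_n=nc\,f_n.
\end{equation}

The leading coefficient of such an expansion is independent of $w$. By the valuation argument above, some $t\in\mathcal F$ has degree $0$ in $p_z$ and a leading coefficient that really depends on $z$. Fix a generic $a$, take this coefficient as the new $z$, and take its conjugate as the new $w$. This does not change $\mathcal D$. By (\ref{scale}) and its analogue for $p_w$, $\mathcal D$ kills $z$ and $w$. It therefore consists of all derivations that do so.

Some $s\in\mathcal F$ has degree $n\ne0$, since the bracket lowers degrees. Let $\sigma$ be its leading coefficient. Then $\{t,s\}$ begins with $n\sigma p_z^{n-1}$, and (\ref{scale}) gives $nc=(n-1)c$. So $c=0$, and likewise $c'=0$. Thus $u$ and all the coefficients are killed by every derivation that kills $z$ and $w$, and so they are algebraic.
\end{proof}

We call a finite-dimensional space of branches of algebraic functions \emph{admissible} if there is a number $d$ such that, for each non-zero member $u$,
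\begin{enumerate}
\item every trajectory of $u$ lies on an algebraic curve of degree at most $d$, and
\item $\dim I_{jd}(u)\ge j^2/2$ for all $j$.
\end{enumerate}
Both conditions survive in limits. They hold for generic members of our space $U$, so $U$ is admissible. Admissibility is preserved by analytic continuation and by algebraic changes of $z$ and $w$.

We shall often make an affine substitution in $z$ and $w$ that depends algebraically on a parameter $\epsilon$. As $\epsilon\to0$ the transformed spaces have a limit of the same dimension. It is spanned by the leading coefficients, in $\epsilon$, of the combinations $\sum c_i(\epsilon)u_i$. Every such limit of an admissible space is admissible.

\section{Conditions imposed by algebraic trajectories}\label{sec:tests}

Write $\N=\{1,2,\dots\}$. For rational $p,q$, Chebyshev's theorem \cite{Ritt} says that $\int t^{p-1}(t-1)^{q-1}dt$ is elementary only if one of $p$, $q$, $p+q$ is an integer. On computing the residues we see that it is algebraic only if
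\begin{equation}\label{cheb}
p\in\N,\qquad\text{or}\qquad q\in\N,\qquad\text{or}\qquad1-p-q\in\N\ \text{ and }\ p\notin\Z.
\end{equation}

Let $u_\epsilon$ and $\tilde u_\epsilon$ be algebraic in $(z,w,\epsilon)$, with trajectories of bounded degree. Suppose that both tend to $u_0\neq0$ and that $u_\epsilon-\tilde u_\epsilon=\epsilon^\nu v+o(\epsilon^\nu)$. We then call $v$ a \emph{deviation} from $u_0$. Usually $\tilde u_\epsilon$ is $u_0$ or another branch of $u_\epsilon$. In particular, each member of an admissible space is a deviation from every other.

\begin{lemma}\label{dev}
Let $v$ be a deviation from $u_0$.
\begin{enumerate}
\item[(a)] If a translation $\partial$ preserves $u_0$, then $\int\partial v\,d\tau$ is algebraic along the generic trajectories of $u_0$.
\item[(b)] If $u_0=f(x)+g(y)$ and $v=v(x)$, then $\int v\,(f-c)^{-3/2}dx$ is algebraic for generic $c$.
\end{enumerate}
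\end{lemma}

\begin{proof}
Write a trajectory of $u_\epsilon$ as a graph over one coordinate. It satisfies a polynomial equation whose coefficients are Puiseux series in $\epsilon$. By the Newton--Puiseux theorem, every coefficient of its expansion in $\epsilon$ is an algebraic function. The same is true of the momenta, and of the trajectories of $\tilde u_\epsilon$. Compare two trajectories with the same initial data at order $\epsilon^\nu$. In (a), the momentum belonging to $\partial$ changes by the stated integral. In (b), $p_y^2-g$ does not change. Linearising $\int(g+c)^{-1/2}dy=\int(f-c)^{-1/2}dx$ then expresses the stated integral through the change in $y$.
\end{proof}

Together with (\ref{cheb}) this gives five tests. In each, $v$ is a deviation from $u_0$.
\begin{enumerate}
\item[T1.] If $u_0=w^j$ with $j\in\N$, $v=w^kz^\gamma$ with $\gamma\ne0$, and $p=\frac{k+1}{j+1}\notin\Z$, then $\gamma\in\N\cup(1-p-\N)$. Indeed, along a trajectory $w$ is linear in $\tau$ and $z$ is linear in $w^{j+1}$.
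\item[T2.] If $u_0=y+cx$ with $c\ne0$, and $v=x^\gamma$ with $\gamma\neq0$, then $\gamma\in\N\cup(\frac12-\N)$. Indeed $x$ is quadratic in $\tau$.
\item[T3.] If $u_0=z^{a-1}w^{b-1}$ and $v=z^{aA-1}w^{bB-1}$, then $A\in\N$, or $B\in\N$, or $A\notin\Z$ and $A+B$ is an integer not exceeding $1$. To see this, use the flat coordinates $z^a$, $w^b$. Here $ab\neq0$, since otherwise $u_0$ has transcendental trajectories.
\item[T4.] If $u_0=x^\alpha+g(y)$ with $\alpha\neq0$, and $v=x^\beta$, then $(\beta+1)/\alpha\in\N\cup(\frac32-\N)$.
\item[T5.] If $u_0=x^{-2}$, then $v=x^{-2}(y+cx)$ is impossible. Indeed $\int x^{-2}d\tau$ is a logarithm.
\end{enumerate}
We note one consequence.
\begin{equation}\label{nullfactor}
\text{For $r>0$, no admissible space contains $(z-w)^rw$ or $(z-w)^rz$.}
\end{equation}
On rescaling $w$ in the first of these, $z^{r-1}w^2$ becomes a deviation from $z^rw$. Then $(A,B)=(\frac r{r+1},\frac32)$, which violates T3.

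The next condition is not perturbative. Let $\theta=p_zdz+p_wdw$.

\begin{lemma}\label{action}
For a member of an admissible space, $\int\theta$ is elementary along every non-null trajectory. On a generic trajectory each period of $\theta$ is $2\pi i$ times a rational combination of its residues.
\end{lemma}

\begin{proof}
The level set $p_zp_w=u$ is birational to $M\times\mathbb P^1$, where $M$ is a smooth projective surface on which $u$ is rational. The reversal $\sigma:p\mapsto-p$ acts only on the second factor. The trajectories are algebraic of bounded degree. So a $\sigma$-invariant Zariski open set $\mathcal C$ is a locally trivial fibration over a surface $S$, with the trajectories as fibres and with a finite \'etale multisection.

The fibres are the characteristics of $d\theta$. Hence the classes of $\theta$ on the fibres form a flat section. Because of the multisection, $H^2(S,\C)\to H^2(\mathcal C,\C)$ is injective. By the Leray sequence the flat section then comes from a class in $H^1(\mathcal C,\C)$, which we may take to be odd under $\sigma$.

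Now $\sigma$ acts trivially on $H^1$ and on the Picard variety of a smooth compactification of $\mathcal C$. So an odd rational class is determined by its residue divisor, and a multiple of that divisor is principal. Thus, along the fibres,
\[
\theta=d\varphi+\sum c_i\,d\log f_i
\]
with rational functions $\varphi,f_i$ and constants $c_i$. On a complete curve, the winding numbers of the $f_i$ along a cycle are one fixed rational combination of their orders at the points of the curve. This gives the statement on periods.

For a special trajectory, approach it through an algebraic one-parameter family of generic ones. Expand the identity in the parameter and take the constant term.
\end{proof}

This gives a sixth test.
\begin{enumerate}
\item[T6.] Let $V$ be $x^\alpha$ times a homogeneous polynomial. Suppose that its degree $d$ is not an even integer, and that it vanishes or has a pole along some non-null line. If $\spn{1,V}$ is admissible, then $2/d\in\Z$.
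\end{enumerate}
Indeed, on $zw=1$ and in the variable $z/w$, the form $d\log V$ has poles at $0$, at $\infty$ and at a third point. It therefore has a zero. The line through that zero is a trajectory of $1+V$, with action $\int\sqrt{1+c\rho^d}\,d\rho$ and $c\neq0$. Now apply Chebyshev's theorem.

\section{Equilibria of a nondegenerate potential}\label{sec:eq}

Dilate a real admissible space about a generic point. The limit consists of the leading Taylor forms of its members, and it is closed under differentiation. A quadratic form $\omega_1^2\xi_1^2+\omega_2^2\xi_2^2$, in orthonormal coordinates, has algebraic trajectories only if $\omega_1/\omega_2$ is a non-zero rational number. So all real quadratic forms in the limit are definite. This rules out two independent quadratic forms. It also rules out cubic forms, since the derivatives of a cubic span either two quadratic forms or a square. Hence
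\[
\dim U\le4,
\]
which is the first assertion of the theorem.

From now on $\dim U=4$. The limit is then $\spn{1,x,y,Q}$ with $Q$ definite. So each generic point is a critical zero of exactly one member, up to a factor. The ratio $k=\omega_1/\omega_2$ of that member is rational and continuous, hence constant.

Consider a critical zero, real or complex, with a rational ratio. After a dilation, the flow (\ref{flow}) of any nearby member is a small perturbation of a linear flow, which is periodic in a suitable direction of $\tau$. The return map of the perturbed flow is close to the identity. Its orbits have bounded cardinality, because the trajectories have bounded degree. It is therefore the identity, and the perturbed trajectories are closed. In particular, the first non-vanishing average of the perturbation, in the sense of Birkhoff's normal form, is constant on the level set of the linear flow.

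\begin{proposition}
If $k=1$, the system is superintegrable with integrals of second order.
\end{proposition}

\begin{proof}
Here $Q=zw$, so all members satisfy equations
\[
u_{zz}=\alpha u_z+\beta u_w+\gamma u,\qquad u_{ww}=\bar\alpha u_w+\bar\beta u_z+\bar\gamma u.
\]
An integral $a(z)p_z^2+b(w)p_w^2+\varphi$ exists exactly when
\[
2au_{zz}+3a'u_z+a''u=2bu_{ww}+3b'u_w+b''u.
\]
This holds for all of $U$ when
\begin{equation}\label{BD}
a_w=b_z=0,\quad3a_z=2\bar\beta b-2\alpha a,\quad3b_w=2\beta a-2\bar\alpha b,\quad a_{zz}+2\gamma a=b_{ww}+2\bar\gamma b.
\end{equation}
The first four equations define a connection on pairs $(a,b)$, and the last is then an algebraic constraint. Both are independent of the coordinates. At a given point choose $z$ so that $\alpha(z,0)=0$. The curvature and the constraint vanish there if
\begin{equation}\label{five}
\alpha_w=\tfrac23\beta\bar\beta,\qquad\beta_z=0,\qquad\beta_w=3\gamma
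\end{equation}
and the conjugate equations hold.

In these coordinates $U$ has members $v=1+\frac12(\gamma z^2+\bar\gamma w^2)+\dots$ and
\[
u=zw+\bigl(\tfrac12\alpha_w+\tfrac14\beta\bar\beta\bigr)z^2w^2+\Bigl[\tfrac16\beta z^3+\tfrac1{12}\beta_zz^4+\tfrac16(\beta_w+\gamma)z^3w+\text{conj.}\Bigr]+\dots
\]
The linear flow for $u+\epsilon v$ is $z=Ae^\tau+Be^{-\tau}$, $w=Ce^\tau+De^{-\tau}$, with $\epsilon=-2(AD+BC)$. The cubic term displaces $w$ by $\beta\bigl(\frac16A^2e^{2\tau}+\frac16B^2e^{-2\tau}-AB\bigr)$. Its second order contribution is the mean of $\frac12\bar\beta w^2$ times this displacement. Adding the means of the quartic terms and of $\epsilon(v-1)$, we get
\begin{multline*}
\bigl(\tfrac12\alpha_w+\tfrac13\beta\bar\beta\bigr)(A^2D^2+B^2C^2)+2\alpha_wABCD\\
+\tfrac12\bigl[\beta_zA^2B^2+(\beta_w-3\gamma)AB(AD+BC)+\text{conj.}\bigr].
\end{multline*}
This must be a function of $AD+BC$, which is (\ref{five}).

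So (\ref{BD}) has two independent solutions. They give two quadratic integrals depending linearly on $u$. These are functionally independent, as their limits $p_z^2-w^2$ and $p_w^2-z^2$ are.
\end{proof}

From now on $k\ne1$. Put $\mu^2=Q_{zz}/Q_{ww}$. Then $U$ is the space of solutions of a system
\begin{equation}\label{system}
u_{zz}=\mu^2u_{ww}+L_1u,\qquad u_{zw}=\chi\mu\,u_{ww}+L_2u,\qquad\chi=\frac{k^2+1}{k^2-1}.
\end{equation}
Here $L_1,L_2$ are first order operators with algebraic coefficients. Since $\chi^2\ne1$, the system is equivalent to a flat connection on $(u,u_z,u_w,u_{ww})$. So if its coefficients converge, with a non-zero limit for $\mu$, its solution space converges too. An admissible space of dimension four, real or not, that satisfies such a system will be called \emph{anisotropic}.

\begin{lemma}\label{newton}
Let $v\ne0$ belong to an anisotropic space. For a generic member $u$, the differential $\varpi=v^2dz\wedge dw/du$ on the complete curve $u=0$ has a non-zero residue somewhere.
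\end{lemma}

\begin{proof}
Let $u$ be close to a member with a generic critical zero. Let $\delta$ be the vanishing cycle on $u=0$ and $\Delta$ the vanishing disc that it bounds. We first show that $\int_\delta\varpi$ is an algebraic function of $u$.

The level set $p_zp_w=u$ contains a vanishing three-sphere $S$, swept out by circles over $\Delta$. We have $\theta\wedge d\theta=2u\,d\log p_z\wedge dz\wedge dw$. Hence $\int_S\theta\wedge d\theta$ is a fixed non-zero multiple of $\int_\Delta u\,dz\wedge dw$.

The nearby trajectories are closed. After a change of time they are the orbits of a circle action close to the linear one, and so conjugate to it. We may thus take $S$ invariant. The orbits are characteristics of $d\theta$, so all generic orbits have the same action $F=\oint\theta$. Averaging $\theta$ over the circle shows that $\int_S\theta\wedge d\theta$ is a fixed multiple of $F^2$.

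By Lemma~\ref{action}, $F$ is $2\pi i$ times a rational combination of residues. These residues are algebraic in $u$, and there are only countably many combinations. So $F$ is algebraic in $u$. Differentiating $\int_\Delta u\,dz\wedge dw$ twice in the direction $v$, we find that $\int_\delta\varpi$ is algebraic.

Now take a smooth projective surface on which the members are rational and define a morphism to $\mathbb P^3$. The curves $u=0$ are the pull-backs of plane sections. Suppose that $\varpi$ has no residues. Its periods then define a linear form $P$ on the first homology $\mathcal H$ of the generic curve.

The members with a generic critical zero fill the dual surface. By biduality, a generic one of them is singular only at the preimages of a single generic point of the image surface. The local monodromy there is $1+N$, where $N\gamma=\pm\sum(\gamma\cdot\delta_i)\delta_i$ and $N^2=0$. Here the $\delta_i$ are the vanishing cycles at these preimages.

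Let $\mathcal H'$ be the smallest monodromy-invariant subspace containing the $\delta_i$. The periods over $\mathcal H'$ are algebraic, so they have finite monodromy. Hence $P(N\gamma)=0$ for $\gamma\in\mathcal H'$. The monodromy of a smooth projective family is semisimple \cite[4.2.6]{Del}, so $\mathcal H'$ has an invariant complement. Since $N\mathcal H\subset\mathcal H'$, this complement is killed by $N$. Thus $PN=0$, that is, $\sum P(\delta_i)\delta_i=0$.

The $\delta_i$ are real classes, so we may conjugate the coefficients. Applying $P$ then gives $\sum|P(\delta_i)|^2=0$. But $P(\delta_i)$ tends to $2\pi i$ times the residue of $\varpi$ at a node, which is not zero.
\end{proof}

\section{Singular curves of an anisotropic system}\label{sec:sing}

Let $U$ be anisotropic and let $\Sigma$ be an algebraic curve in the $(z,w)$ plane. Fix a branch of $U$ at a generic point of $\Sigma$, and take that point as origin.

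If $\Sigma$ is not null, an algebraic change of $z$ makes it $z=w$. In this section we then put $x=(z-w)/2i$ and $y=(z+w)/2$, so that still $dz\,dw=dx^2+dy^2$. If $\Sigma$ is null, we take it to be $z=0$. All our functions have Puiseux expansions in $x$ or in $z$ respectively. Let $r$ be the order of $\mu$ along $\Sigma$. In the non-null case we may assume $r\ge0$, by exchanging $z$ and $w$.

\begin{proposition}\label{local}
\begin{enumerate}
\item If $\Sigma$ is not null, then $r=0$ and $U$ is unbranched along $\Sigma$. There are two possibilities.
\begin{itemize}
\item $\Sigma$ is \emph{regular}. The members are holomorphic and the limit under dilations is $\spn{1,x,y,Q}$.
\item $\Sigma$ is a \emph{wall}. The members are even in $x$, each is a constant multiple of $x^{-2}$ plus a holomorphic function, and the limit is $\spn{1,y,y^2+\mathsf dx^2,x^{-2}}$ with a constant $\mathsf d\ne0$.
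\end{itemize}
\item If $\Sigma$ is null and $r>-1$, there is a formal coordinate $\zeta=z^{r+1}+\dots$ in which all members are power series, with limit $\spn{1,\zeta,w,Q}$.
\item If $\Sigma$ is null and $r=-1$, the coefficients of (\ref{system}) in the coordinates $(\log z,w)$ are bounded along $\Sigma$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. We first pass to a homogeneous limit, then classify the limits, and finally treat the higher terms.

\subsection{The homogeneous limit}

Let $r\ge-1$ and substitute $z=\epsilon+\rho\,\epsilon^{-r}Z$, $w=\rho W$. We claim that the coefficients of (\ref{system}) stay bounded for $\rho=\epsilon^{1+r}$.

Suppose not. For some higher power $\rho$ of $\epsilon$, the coefficients then converge to constants, $\mu$ has a non-zero limit, and $L_1,L_2$ do not both tend to zero. The limit space is invariant under translations and algebraic, so it consists of polynomials. Their top degree parts form an admissible space closed under differentiation. That space is $\spn{1,Z,W,Q}$ or $\spn{1,\ell,\ell^2,\ell^3}$ with $\ell$ linear.

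In the first case $L_1=L_2=0$ in the limit. In the second case $\ell$ is null, since $\ell^2$ has algebraic trajectories. Say $\ell=Z$. Then $u_W$ has degree at most $1$ for every member $u$, so it lies in $\spn{1,Z}$, and $u_{WW}=0$. This contradicts the independence of $u,u_Z,u_W,u_{WW}$. The claim follows, and with it part 3.

For $r>-1$, the limit $U_0$ under $(z,w)\mapsto(\epsilon z,\epsilon^{1+r}w)$ is therefore anisotropic. The coefficients of its system are monomials. There are two kinds of limit.
\begin{itemize}
\item \emph{First kind}: $\Sigma$ is not null and $r=0$. We keep the coordinates $x,y$.
\item \emph{Second kind}: all other cases. We use the null coordinates $x=z^{1+r}$, $y=w$.
\end{itemize}
In both kinds $U_0$ is invariant under dilations of $(x,y)$ and translations of $y$. As its members are algebraic, $\partial_y$ is nilpotent and the dilations are diagonalisable. So $U_0$ is a sum of chains. Each chain is spanned by an initial segment of
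\begin{equation}\label{chain}
x^\alpha,\quad x^\alpha Y,\quad x^\alpha(Y^2+dx^2),\quad x^\alpha(Y^3+3dYx^2+ex^3),\qquad Y=y+cx.
\end{equation}
We call this a chain over $x^\alpha$.

\emph{A chain of length four has $\alpha\in\Z$.} Write a generic member as $x^\alpha\phi$ and take $v=x^\alpha$ in Lemma~\ref{newton}. Then $\varpi$ is a multiple of $x^\alpha dx/\phi_Y$, and its poles lie over $x=0$ and $x=\infty$. The curve $\phi=0$ is unramified over $x=0$.

It is also unramified over $x=\infty$. This is clear if the cubic form in (\ref{chain}) has distinct roots. A triple root means $d=e=0$, and then the ratios of members depend on $Y$ alone, which is impossible. At a double root $Y=\nu x$ we have $\nu\neq0$, and $Y-\nu x$ tends to the two distinct roots of a generic quadratic. Hence, if $\alpha\notin\Z$, all exponents of $\varpi$ at its poles are fractional and there are no residues. This contradicts the lemma.

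\emph{A chain of length four has $\alpha\ne0$.} Otherwise $U_0$ contains $1$ and a cubic form. By T6 the cubic has only null factors. It is not a cube, so up to exchange it is $z^2w$. This can only occur in the first kind. There its $y$-derivative $z(z+2w)$ is excluded by (\ref{nullfactor}), after a rescaling of $w$.

\subsection{Limits of the second kind}

Since $u_{yy}$ does not vanish identically, some chain has length at least three. Its exponent is not $-1$, because $dx\,dy/x$ has transcendental trajectories. Use the flat coordinate $\zeta=x^{\alpha+1}$, and put $n=1/(\alpha+1)$. The chain becomes
\[
1,\qquad w+c\zeta^n,\qquad(w+c\zeta^n)^2+d\zeta^{2n},\qquad\dots
\]
We claim that $n\in\N$.

Let $c\ne0$. Rescaling $\zeta$ makes $\zeta^n$ a deviation from $w$, and $w\zeta^n$ a deviation from $w^2$. By T1, $n$ lies in both $\N\cup(\frac12-\N)$ and $\N\cup(\frac13-\N)$. So $n\in\N$.

Let $c=0$. Then the chain has length four and $d\neq0$. For otherwise all ratios of members to $1$ are sums of a function of $\zeta$ and a function of $w$, which would give $\chi=0$. Also $e\neq0$, for otherwise they are linear in $\zeta^{2n}$, which would give $\mu=0$. Now $\zeta^{2n}$ deviates from both $w$ and $w^2$, up to terms independent of $\zeta$. So $2n\in\N$ by T1. The last member deviates from $w$, and Lemma~\ref{dev}(a) gives $3n\in\N$. Again $n\in\N$.

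A chain of length four now has $\alpha=1/n-1$, which is zero or fractional. Both have been excluded. Thus $U_0=\spn{1,Y,Y^2+d\zeta^{2n},\zeta^j}$ with $d\neq0$ and $j\ne0,2n$, as otherwise the system (\ref{system}) would degenerate.

Letting $\zeta\to0$ gives an admissible space containing $w$, $w^2$ and $\zeta^j$. Two applications of T1 give $j\in\N$. For $v=1$ the differential of Lemma~\ref{newton} is $d\zeta/\sqrt{P(\zeta)}$, where $P$ has degree $\max(2n,j)$. It has residues only if this degree is $2$. Hence $n=j=1$, and
\[
U_0=\spn{1,x,y,Q}.
\]

This cannot happen on a non-null curve. There $r>0$, and the lowest exponent of $z-w$ in $U$ would be $r$. Some member would have weighted leading term $z^rw$. Its limit under ordinary dilations would be $(z-w)^rw$, contrary to (\ref{nullfactor}).

\subsection{Limits of the first kind}

The trajectories of $x^\alpha$ are given by $y=\int(x^\alpha-1)^{-1/2}dx$, up to scaling. So $x^\alpha\in U_0$ with $\alpha\neq0$ implies
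\begin{equation}\label{exps}
1/\alpha\in\N\cup(\tfrac12-\N).
\end{equation}

Two distinct non-zero exponents $\alpha,\beta$ cannot both occur. By T4 and (\ref{exps}), $2\beta/\alpha$ and $2\alpha/\beta$ would be integers. If $|\beta|\le|\alpha|$, then (\ref{exps}) leaves only $\beta=|\alpha|/2$. But then $(\beta+1)/\alpha$ lies in $\frac12+\N$ or in $-\N$, contrary to T4.

So there are at most two chains, and if there are two, one of them is over $1$. By T5, a chain over $x^{-2}$ has length one. Four cases remain.

\begin{enumerate}
\item \emph{A chain of length three over $1$, together with $x^\alpha$.}

If $c\ne0$, then T2 and (\ref{exps}) give $\alpha=1$. If $c=0$, then $d\neq0$, and T4 for the deviation $x^\alpha$ from $y^2+dx^2$ gives $\alpha=1$ or $\alpha=-2$. These are the two limits in the proposition.

\item \emph{A chain of length three over $x^\alpha$, together with $1$.}

By T6 for $x^\alpha Y$ and by (\ref{exps}), $\alpha$ is $1$ or $-\frac23$. The next member has degree $3$ or $\frac43$, contrary to T6.

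\item \emph{Two chains of length two}, $U_0=\spn{1,\ y+cx,\ x^\alpha,\ x^\alpha(y+c'x)}$.

As in case 2, $\alpha$ is $1$ or $-\frac23$. The first value gives $\spn{1,x,y,Q}$. For the second, T2 gives $c=0$. Compare $x^\alpha(1+\epsilon y+\epsilon c'x)$ with $x^\alpha(1+\epsilon y-\epsilon c'x)$, which is obtained from it by changing the signs of $y$ and $\epsilon$. If $c'\neq0$, this makes $x^{1/3}$ a deviation from $x^{-2/3}$, contrary to T4. If $c'=0$, then $Q=xy$, which gives $\chi=0$.

\item \emph{One chain of length four.}

Here $\alpha$ is a non-zero integer other than $-2$, so $\alpha=1$ by (\ref{exps}). By (\ref{nullfactor}), $Y$ is not null. Hence $xY$ can be diagonalised. After rescaling $x$ and $Y$,
\[
x=A+B,\qquad Y=A-B,\qquad A=\omega_1\xi_1,\quad B=i\omega_2\xi_2.
\]
The ratio $s=\omega_2/\omega_1$ is rational, and $s^2\neq1$ because $x$ is not null. The trajectories of $xY$ are, up to scale, $A=\cos\phi_1$, $B=\cos\phi_2$, where the $\phi_i$ have frequencies in the ratio $\omega_1:\omega_2$.

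The other members perturb $xY$. Their averages must be constant, and hence zero by homogeneity. The means of $xY^3$ and $x^3Y$ over both angles vanish, while that of $x^4$ does not. So $e=0$.

The cubic member is
\[
x(Y^2+dx^2)=(1+d)(A^3+B^3)+b(A^2B+AB^2),\qquad b=3d-1.
\]
If $s^2$ is $4$ or $\frac14$, its first order average gives $b=0$. Otherwise we use the second order average of a cubic $C$. This is proportional to the mean of $C_A\,\delta A+C_B\,\delta B$. A harmonic of frequency $\Omega$ in $C_A$ enters $\delta A$ with the factor $-(1-\Omega^2/\omega_1^2)^{-1}$. One in $C_B$ enters $\delta B$ with the factor $+(1-\Omega^2/\omega_2^2)^{-1}$. The terms involving $1+d$ cancel, and there remains
\[
b^2\Bigl(\frac{s^2+8}{8(s^2-4)}+\frac{8s^2+1}{8(4s^2-1)}\Bigr)=\frac{3b^2(s^4-1)}{2(s^2-4)(4s^2-1)}.
\]
So $b=0$ again, and $U_0$ contains $u=A^3+B^3$.

This $u$ has algebraic trajectories, by Euler's addition theorem, but too few polynomial integrals. Its zero lines are not null, so trajectories cross them transversally. Every integral therefore has trivial monodromy around them and is single-valued. A generic level of the separation constant is an open subset of a product of two elliptic curves, and the flow on it is linear. Neither $u=0$ nor the curves at infinity contain an orbit. So each integral extends along the flow to the whole product and is constant there. All integrals are thus functions of the separation constant, which contradicts admissibility.
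\end{enumerate}

\subsection{The higher terms}

\emph{Walls.} Let $\gamma$ be the least exponent of $x$ occurring in $U$ that is not an even integer. Then $\gamma>-2$. Compare a generic member with its continuation under $x\mapsto e^{i\pi}x$. After dilation, $x^\gamma$ is a deviation from $x^{-2}$, contrary to T4. So all members are even. The coefficient of $x^{-2}$ is independent of $y$ by T5.

\emph{Regular non-null curves.} Let $\gamma$ be the least fractional exponent, and let $h_u(y)$ be its coefficient in $u$. We compare two branches under dilation.

Suppose that $h_u(0)\ne0$ for some member vanishing at the origin. For a generic such member, $x^\gamma$ is a deviation from $y+cx$ with $c\neq0$, contrary to T2.

Otherwise $h_u=h\cdot u|_\Sigma$ for all $u$, and $h(0)\ne0$ since the origin is generic. Take members $u_1,u_2$ with limits $1,x$. The dilation of $au_1+\epsilon^{-1}u_2$ tends to $a+x$. Its deviation is either $x^{\gamma'}$ with $\gamma'$ fractional and positive, or $ah(0)x^\gamma+h'x^{\gamma+1}$ up to a non-zero factor, where $h'$ does not depend on $a$. In the second case apply Lemma~\ref{dev}(b) for two values of $a$ with the same $a-c$, and subtract. In both cases some $\int x^\beta(x-1)^{-3/2}dx$ with $\beta$ fractional and positive is algebraic, contrary to (\ref{cheb}).

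\emph{Null curves.} Start with $\zeta=z^{r+1}$, and let $\gamma$ and $h_u(w)$ have the same meaning for expansions in $\zeta$. Take a member whose restriction to $\Sigma$ has a simple zero at $w=0$. Scale $w$ by $\epsilon$ and $\zeta$ by a high power of $\epsilon$.

If $h_u$ is not of the form $h\cdot u|_\Sigma$, this makes $\zeta^\gamma$ a deviation from $w$, contrary to T1. So $h_u=h\cdot u|_\Sigma$. A change $\zeta\mapsto\zeta+c\,\zeta^{\gamma+1}$ adds a constant to $h$, so we may assume $h(0)=0$. If $h$ is not constant, then $h'(0)\neq0$ and $w^2\zeta^\gamma$ is a deviation from $w$, again contrary to T1. So the term has been removed, and we repeat the argument with the next exponent. This completes the proof of Proposition~\ref{local}.

\section{The superintegrable systems of higher order}\label{sec:list}

We return to the real space $U$ of the theorem, with $k\neq1$. By Proposition~\ref{local}, its members branch only along finitely many null lines. A finite covering of a product of punctured curves is dominated by a product of finite coverings. So the $u\,dz\,dw$ are meromorphic on $D\times\bar D$, for some compact Riemann surface $D$. The real surface lies on the diagonal.

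Fixing $w$ generically in the members of $U$ gives differentials $\omega$ on $D$. Their ratios $f$, and the quotients $df/\omega$, generate the function field of a quotient of $D$ to which $U$ descends. We replace $D$ by this quotient. If $r>-1$ at a point of $D$, all these functions are Laurent series in $\zeta=z^{r+1}+\dots$. They generate the function field of $D$, so $r=0$.

The tensor $\mu^2dz^2/dw^2$ has zeros and poles only on null lines, and it has modulus one on the diagonal. It therefore equals $q(z)/\bar q(w)$ for a meromorphic quadratic differential $q$ on $D$. We have just seen that $q$ has no zeros and no simple poles. There are three possibilities:
\begin{enumerate}
\item $D=\mathbb P^1$ and $q=dz^2$;
\item $D=\mathbb P^1$ and $q=c\,dz^2/z^2$;
\item $D$ is an elliptic curve and $q$ is holomorphic.
\end{enumerate}

Take isothermal coordinates with $q=(dx+i\,dy)^2$. In them $Q$ is diagonal, and (\ref{system}) becomes
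\begin{equation}\label{flat}
u_{xy}=au_x+bu_y+cu,\qquad u_{xx}-k^2u_{yy}=a'u_x+b'u_y+c'u.
\end{equation}
Primes are now labels. The six coefficients are meromorphic on $D\times\bar D$. They are holomorphic along regular curves and along the null lines with $r=0$.

A wall is a principal line of $Q$. So it is a line on which $x$ or $y$ is constant, and the reflection in it preserves every member. Consider a wall $x=0$. The coefficients $b,c,a'$ are odd and the others are even. The limit in Proposition~\ref{local} satisfies $u_{xy}=0$ and $u_{xx}-k^2u_{yy}=-3u_x/x$. Together with the parities this gives
\[
a,b',c'=O(1),\qquad b=O(x),\qquad c=O(1/x),\qquad a'=-3/x+O(x).
\]
Inserting a holomorphic member in the first equation of (\ref{flat}) gives $c=O(x)$. Inserting a singular member then gives $a=O(x^2)$. So $a,b,c$ vanish on every wall. The only poles along walls are those of $a'$, with residue $-3$, and those of $b'$, with residue $3k^2$.

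\begin{enumerate}
\item \emph{The case $q=dz^2$.}

Two parallel walls would generate infinitely many by reflection. So there is at most one wall in each direction. It is real, and we move it to a coordinate axis. The coefficients in (\ref{flat}) are then polynomials, apart from possible terms $-3/x$ and $3k^2/y$.

The limit of $U$ under dilation to infinity is real, admissible and of dimension four. By Section~\ref{sec:eq}, $u,u_x,u_y,u_{yy}$ are independent on it at a generic real point. So the rescaled coefficients converge there. This means that the coefficients decay along generic real rays, and their polynomial parts vanish. Thus
\[
u_{xy}=0,\qquad u_{xx}+\frac{3\varepsilon_1}xu_x=k^2\Bigl(u_{yy}+\frac{3\varepsilon_2}yu_y\Bigr),\qquad\varepsilon_1,\varepsilon_2\in\{0,1\}.
\]
The solutions form the spaces (B).

\item \emph{The case $q=c\,dz^2/z^2$, without walls.}

By part 3 of Proposition~\ref{local} the coefficients have no poles at all, so they are constant. Hence $U$ is spanned by four monomials $z^aw^b\,d\log z\,d\log w$. The set of exponents $(a,b)$ is symmetric under exchange. Write the monomials as $\rho^{a+b}e^{i(a-b)\vartheta}$ in polar coordinates.

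Four radial monomials give no critical zeros of the required kind. Two conjugate pairs give $Q\propto d\rho\,d\vartheta$, which is not definite. So there are two radial monomials and one conjugate pair. By T3 in both directions, the radial exponents are in the ratio $1:2$. After replacing $z$ by a power, the exponents are
\[
(1,1),\qquad(2,2),\qquad(A,B),\qquad(B,A),\qquad A\ne B.
\]
With $d=A+B$, the form $Q$ is proportional to $(d-2)(4-d)\,d\rho^2/\rho^2+(A-B)^2d\vartheta^2$. So $2<d<4$.

Now apply T3 three times. With $u_0$ given by $(2,2)$, it shows that $A$, say, is a positive even integer. With $u_0$ given by $(A,B)$ and $v$ by $(B,A)$, it shows that $B>0$, so $A=2$. With the same $u_0$ and $v$ given by $(1,1)$, it shows that $B=1/n$ with $n\in\N$.

The line $\vartheta=0$ is a trajectory of the sum of the last three monomials. Its action is $\int\sqrt{\rho^4+2\rho^{2+1/n}}\,d\rho/\rho$. By Lemma~\ref{action}, $4n/(2n-1)$ is an integer, so $n=1$. But then $U=\spn{1,z,w,zw}$ and $k=1$. This case does not occur.

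\item \emph{The case $q=c\,dz^2/z^2$, with a wall.}

The coefficients $a,b,c,c'$ have no poles and are constant. The first three vanish on the wall, so every member is a sum $f(x)+g(y)$.

The derivative $a'_y$ has no poles, so it is constant. It is zero, because on $z=0$ it is a multiple of $w\,\partial_w$ applied to a rational function of $w$. Hence $a'=a'(x)$, and likewise $b'=b'(y)$.

Suppose that there are walls on which $x$ is constant. They are finitely many algebraic curves, permuted by their own reflections. So they lie at the points of a progression $x_0+(\pi i/\nu)\Z$. Since $a'$ is bounded at the ends and odd about each wall,
\[
a'=-3\nu\coth\nu(x-x_0).
\]
The terms in $(x-x_0)^{-2}$ of (\ref{flat}), applied to a singular member, give $c'=-2\nu^2$. Walls in the other direction give $c'\ne0$ in the same way.

Since $c'\ne0$, we can move a constant between $f$ and $g$ so that
\[
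f_{xx}-a'f_x-c'f=0,\qquad k^2g_{yy}+b'g_y+c'g=0.
\]
If there are walls with $x$ constant, the first equation has the solutions
\[
\frac1{\sinh^2\nu(x-x_0)},\qquad\frac{\cosh\nu(x-x_0)}{\sinh^2\nu(x-x_0)}.
\]
If there are none, $a'$ is constant and the solutions are two monomials. By T3 in both directions they are $e^{\nu x}$ and $e^{2\nu x}$, and again $c'=-2\nu^2$. The same alternatives hold for $g$, with $\nu$ replaced by $i\nu/k$.

As $c'$ is real, we may exchange and rescale $x,y$ so that $\nu=1$. The space of functions $g$ is real, so it is of the type with walls, and these walls are real. The space of functions $f$ is real as well. So either it is exponential, or $x_0$ can be taken to be $0$ or $\pi i/2$ after a real translation. These are the three spaces (C).

\item \emph{The elliptic case.}

If there were a wall, then $a'$ or $b'$ would restrict to an elliptic function of $z$ with equal non-zero residues, which is impossible. Without walls, the coefficients are constant and the members are holomorphic. They are then constant, which is also impossible.
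\end{enumerate}

It remains to check the converse, which is essentially known \cite{EV,KMP,MPY}. In (B) and (C) the motion separates as $\dot x^2=f(x)+h$, $\dot y^2=g(y)-h$. In (B) put $\xi=x$ or $x^2$ and $\eta=y$ or $y^2$, according as $i$ and $j$ are $1$ or $-2$. In (C) put $\xi=e^{-x}$, $\cosh x$ or $\sinh x$, and $\eta=\cos\kappa y$. Then
\[
\dot\xi^2=\omega\xi^2+2b_1\xi+c_1,\qquad\dot\eta^2=\ell^2\omega\eta^2+2b_2\eta+c_2.
\]
Here $\ell=n_1/n_2$ is rational, and $\omega,b_i,c_i$ are linear in $h$ and the parameters. The product
\[
\bigl(\omega\xi+b_1+\sqrt\omega\,\dot\xi\bigr)^{n_1}\bigl(\ell^2\omega\eta+b_2-\ell\sqrt\omega\,\dot\eta\bigr)^{n_2}
\]
is conserved, and it is not constant on a generic level of $h$. Its two coefficients with respect to $1$ and $\sqrt\omega$ are polynomial in the momenta and the parameters. Replacing the coefficient of $\lambda$ by $H$ turns $h$ and these coefficients into the required integrals. The theorem is proved.

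\section{Conclusion}

We have determined all superintegrable systems with a nondegenerate potential on two-dimensional Riemannian spaces, whatever the order of their integrals. Each has an integral of second order that separates the variables, and each is St\"ackel equivalent to a system on a space of constant curvature. The invariant that orders the list is the ratio of frequencies at an equilibrium. The value one gives the second order theory, and every other value gives an oscillator or a system of TTW type. The two three-parameter potentials of \cite{KKW} are, for example, the spaces (B) with $\kappa=\frac12$, $i=1$, $j=-2$ and with $\kappa=1$, $i=j=1$, where $\lambda$ is a multiple of $x$.

The theorem also restricts quantum systems. Suppose that $\hat H=-\Delta+V_0+\sum a_iV_i$ commutes with two differential operators that are polynomial in the $a_i$, and that the three principal symbols are functionally independent. Give derivatives weight $1$ and the $a_i$ weight $2$. The leading weighted symbols of the commuting operators are integrals of the classical $H$. Those of weight at most $N$ span a space of dimension at least a constant times $N^{m+3}$. If $H$ were not superintegrable, restriction to one cotangent plane would bound this dimension by $O(N^{m+2})$. So $m\le3$, and for $m=3$ the metric and the $V_i$ are those of the theorem. We say nothing about the correction $V_0$.

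Potentials with one or two parameters are not classified here. The example of \cite{PW2} shows that separability fails for them. Sections~\ref{sec:alg} and \ref{sec:tests} still apply, but a generic point is no longer an equilibrium of any member, and the system (\ref{system}) is lost.

\end{document}
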